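\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\cal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\bb}{{\mathfrak b}}
\begin{document}

\begin{center}
\large\bf Hypersurfaces with quadratic singularities:\\
a short proof of birational superrigidity
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We give a short proof, under weaker assumptions, of Pukhlikov's
theorem on the birational superrigidity of regular hypersurfaces of
degree $M$ in $\PP^M$ with quadratic singularities of rank at least
3. The three local inequalities of the original proof are replaced
by one observation on the tangent space of a multiplier scheme and a
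computation on a surface. For every $M\geqslant 5$ our assumptions
fail only in codimension at least $\binom{M-1}{2}+1$.

Bibliography: 18 items.
\end{quote}

AMS classification: 14E05, 14E07, 14F18

Key words: birational rigidity, quadratic singularity, multiplier
ideal.

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\CC$. Fix
$M\geqslant 5$, let ${\cal P}$ be the space of forms of degree $M$
on $\PP^M$, and for $f\in{\cal P}\setminus\{0\}$ put $F=\{f=0\}$.
Denote the hyperplane class by $H$, so that $K_F=-H$. A factorial
terminal hypersurface $F$ is {\it birationally superrigid} if
$(F,\frac1nD)$ is canonical for a general member $D$ of any linear
system $\Sigma\subset|nH|$, $n\geqslant1$, without fixed components.

In affine coordinates centred at a point $o\in F$ we expand the
equation into homogeneous components,
$$
f=q_1+q_2+\dots+q_M,
$$
and put $\mu=\mult_oF$. The {\it rank} of a singular point is the
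rank of $q_2$. Define
$$
k=k(o)=\begin{cases}
5,&\text{if $o$ is non-singular},\\
6,&\text{if $o$ has rank at least 7},\\
2,&\text{if $o$ has rank 3, 4, 5 or 6}.
\end{cases}
$$
The point $o$ is {\it regular} if, in at least one affine chart,
\begin{equation}\label{reg}
q_\mu,\ q_{k+1},\ q_{k+2},\ \dots,\ q_M
\end{equation}
is a regular sequence. These are the conditions (R1), (R2), (R3) of
\cite{P24}. Let ${\cal F}\subset{\cal P}$ be defined by the
following requirements.

(F1) All singular points have rank $\geqslant3$, and
$\codim(\Sing F\subset F)\geqslant4$.

(F2) At a point of rank 3 the form $q_3$ is not identically zero on
$\ker q_2$.

(F3) All points of $F$ are regular.

(F4) If $M=5$, then $F$ contains no plane.

{\bf Theorem 0.1.} {\it If (F1) holds, then $F$ is irreducible,
reduced, factorial and terminal, and $\Pic F={\mathbb Z}H$.}

{\bf Theorem 0.2.} {\it If $f\in{\cal F}$, then $F$ is birationally
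superrigid. Consequently, $F$ has no rational fibration into
rationally connected varieties over a base of positive dimension,
and every birational map from $F$ to the total space of a Mori fibre
space is an isomorphism.}

{\bf Theorem 0.3.} {\it For every $M\geqslant5$,}
$$
\codim(({\cal P}\setminus{\cal F})\subset{\cal P})\geqslant
\binom{M-1}{2}+1.
$$

These results are due to Pukhlikov \cite{P24}, apart from the
following differences. He works with a subset
${\cal F}_0\subset{\cal F}$, which is subject to three further
restrictions: a condition (G) at the points of rank 3, stronger than
(F2); the inequality $\codim(\Sing F\subset F)\geqslant5$ for
$M\geqslant6$; and, for $M=5$, the absence of sections by a $\PP^3$
that are singular along a line. So Theorems 0.1 and 0.2 contain the
theorems with the same numbers in \cite{P24}.

Theorem 0.3 gives his bound for the non-superrigid locus when
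$M\geqslant8$, and gives $7,11,16$ in place of $6,9,15$ when
$M=5,6,7$. It has to be stated for ${\cal F}$: for the smaller set
${\cal F}_0$, as defined in the arXiv version of \cite{P24}, the
bound asserted there holds only for $M=6$ (see Subsection
3.4).\vspace{0.3cm}

{\bf 0.2. The structure of the paper.} In \S 1 we compare multiplier
ideals on $F$ and on its linear sections, and deduce Theorem 0.1.

Theorem 0.2 is proved in \S 2. The proof in \cite{P24} depends on
three separate results: the $8n^2$-inequality \cite{Ch,P08}, the
$4n^2$-inequality for complete intersection singularities
\cite{P17b}, and the $4n^2$-inequality for quadratic points
\cite{EP,P17a}, which has to be extended to rank 3. Each of them is
proved by counting multiplicities along the resolution of a maximal
singularity. We use neither these results nor that technique.
Instead we show that the tangent space of a certain multiplier
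scheme has codimension at most 3 (Proposition 2.4). This reduces the
problem, for all types of points, to a surface that is non-singular
or has a point of type $A_1$ or $A_2$. No separate study of curves
on the quintic is needed.

In \S 3 we obtain Theorem 0.3 by counting parameters, without the
good sequences and associated subvarieties used in \cite{P24}.

Besides resolution of singularities, Bertini's theorem, basic
intersection theory \cite{Fu} and the definition of multiplier
ideals, we rely on two general theorems.

--- {\it Grothendieck's theorems} \cite[XI, XII]{SGA}: a projective
hypersurface of dimension $\geqslant3$ whose singular locus has
codimension $\geqslant4$ is factorial, with Picard group
${\mathbb Z}H$.

--- {\it Relative Kawamata--Viehweg vanishing}
\cite[Theorem 1-2-3]{KMM}: if $\pi\colon Y\to X$ is projective and
birational, $Y$ is non-singular, and $\Delta$ is a $\pi$-nef
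${\mathbb Q}$-divisor with simple normal crossing support, then
$R^1\pi_*\OO_Y(K_Y+\lceil\Delta\rceil)=0$.

The second sentence of Theorem 0.2 is the standard consequence of
the first, by the Noether--Fano inequality
\cite[Chapter 2]{P13}.\vspace{0.3cm}

{\bf 0.3. General comments.} Estimates for the codimension of the
non-rigid locus begin with Eckl and Pukhlikov \cite{EP}, who allowed
singularities of rank $\geqslant5$. De Fernex \cite{dF23} proved
superrigidity for $M\geqslant9$ and {\it isolated} quadratic
singularities of rank $\geqslant2$, with no regularity conditions.
In that range his result is stronger than Theorem 0.2. It does not
cover $M\leqslant8$ or singular loci of positive dimension.

Several known arguments are reproduced below, so that the whole proof
can be read in one place. Proposition 1.1 is a form of the
restriction theorem of Esnault and Viehweg \cite{EV}, see
\cite[Section 9.5]{La}. Hypertangent divisors and the method of
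cones (Proposition 2.1), as well as the projection method of \S 3,
come from Pukhlikov's paper \cite{P98}. Proposition 2.5 and the idea
of passing to a surface by inversion of adjunction are Corti's
\cite{Co}. Multiplier ideals have been applied to rigidity in
\cite{dFEM,dF16,Zh}; the last two papers exploit non-reduced
multiplier schemes on linear sections.

The closest antecedent of our local argument is Cheltsov's approach
to the $8n^2$-inequality \cite{Ch}, which chooses a special
hyperplane section and applies Corti's inequality after one blow up.
As explained in \cite{P08}, the boundary on the blow up need not be
effective, and then inversion of adjunction is unavailable. We avoid
this obstacle by restricting an ideal on $F$ itself.

\section{Linear sections and terminal singularities}

This section contains the restriction principle and the proof of
Theorem 0.1. We assume (F1) only. It implies that $F$ is reduced,
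irreducible and normal.\vspace{0.3cm}

{\bf 1.1. Multiplier ideals.} Fix a non-zero ideal sheaf
$\bb\subset\OO_F$, a rational number $c\geqslant0$ and a point
$o\in F$ with ideal $\mm$. We keep the symbols $\bb$, $\mm$ for
their restrictions to subvarieties. Let $X\ni o$ be a linear section
of $F$ (possibly $F$ itself), normal at $o$ and with
$\bb|_X\neq0$, considered as a germ at $o$.

A {\it valuation} means $v=\ord_E$, where $E$ is a prime divisor on
or over $X$ whose centre contains $o$. Its log discrepancy is
$A(v)=a(E,X)+1$. For an integer $t\geqslant0$ put
$$
J_t(X)=\{g\in\OO_{o,X}\mid
v(g)+A(v)>c\,v(\bb)+t\,v(\mm)\ \text{for all }v\}.
$$
This is the multiplier ideal of $\bb^c\mm^t$. If $\pi\colon Y\to X$
is a log resolution with $\bb\OO_Y=\OO_Y(-N)$ and
$\mm\OO_Y=\OO_Y(-G)$, then \cite[Sections 9.2, 9.3]{La}
$$
J_t(X)=\pi_*\OO_Y(K_{Y/X}-\lfloor cN\rfloor-tG).
$$

{\bf Proposition 1.1.} {\it If $X$ has codimension $r$ in $F$, then
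$$
J_t(X)\subset J_{t+r}(F)|_X,
$$
with equality when $X$ is general among the sections through $o$.}

{\bf Proof.} The intermediate sections are non-singular in
codimension 1 near $o$, hence normal. So it suffices to compare $X$
with a normal hyperplane section $X'\ni o$. Choose $\pi$ to resolve
$X'$ as well, and write $\pi^*X'=Y'+G'$, where $Y'$ is the strict
transform. Then $G'\geqslant G$. If $X'$ is general, we can choose
$\pi$ first and get $G'=G$, because the divisors $\pi^*X'-G$ form a
free linear system. Put
$$
\Lambda=K_{Y/X}-\lfloor cN\rfloor-tG-G'.
$$
Then $\pi_*\OO_Y(\Lambda)\subset J_{t+1}(X)$, with equality if
$G'=G$. By adjunction, $K_{Y'/X'}=(K_{Y/X}-G')|_{Y'}$, so that
$\pi_*\OO_{Y'}(\Lambda)=J_t(X')$. Finally,
$$
\Lambda-Y'=K_Y+\lceil-cN-tG\rceil-\pi^*(K_X+X'),
$$
and $-cN-tG$ is $\pi$-nef. Hence $R^1\pi_*\OO_Y(\Lambda-Y')=0$, and
$\pi_*\OO_Y(\Lambda)$ maps onto $J_t(X')$. Q.E.D.\vspace{0.3cm}

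{\bf 1.2. Sections through the centre of a divisor.} Since all ranks
are at least 3, a general surface section through any point of $F$
is non-singular or of type $A_1$ at that point. In particular,
general sections of dimension $\geqslant2$ are normal there.

{\bf Proposition 1.2.} {\it Let $E$ be an exceptional divisor over
$F$ with centre $B$, such that $c\ord_E\bb\geqslant a(E,F)$. Let
$o\in B$ be a general point and $X\ni o$ a general linear section of
dimension $d<\codim(B\subset F)$, where either $d\geqslant2$, or
$d=1$ and $o\notin\Sing F$. Then $1\notin J_0(X)$, that is,
$A(v)\leqslant c\,v(\bb)$ for some valuation $v$ on $X$.}

{\bf Proof.} Put $b=\dim B$ and realize $E$ on a log resolution of
$F$. A component of the fibre of $E\to B$ over $o$ is non-singular,
has codimension $b+1$ in the resolution and lies in no other
exceptional divisor. Its blow up defines a valuation $w$ (equal to
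$\ord_E$ if $b=0$) with centre $o$, and
$$
A(w)=a(E,F)+b+1\leqslant c\,w(\bb)+(b+1)\,w(\mm).
$$
So $1\notin J_r(F)$ for $r\geqslant b+1$. Apply Proposition 1.1 with
$t=0$ and $r=M-1-d\geqslant b+1$. Q.E.D.\vspace{0.3cm}

{\bf 1.3. Proof of Theorem 0.1.} By Grothendieck's theorems only
terminality remains to be shown. An exceptional divisor with
$a(E,F)\leqslant0$ would have its centre in $\Sing F$. Proposition
1.2 with $\bb=\OO_F$ and $d=2$ would then give a valuation with
$A(v)\leqslant0$ on a surface of type $A_1$. This is impossible,
since $A_1$ is a canonical singularity. Q.E.D.

\section{Birational superrigidity}

In Subsection 2.1 we derive Theorem 0.2 from upper and lower bounds
for multiplicities. These bounds are proved in Subsections 2.2 and
2.3.\vspace{0.3cm}

{\bf 2.1. Exclusion of maximal singularities.} Let $f\in{\cal F}$
and suppose that $F$ is not birationally superrigid. Then there are
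a system $\Sigma\subset|nH|$ without fixed components and an
exceptional divisor $E$ over $F$ with $\ord_E\Sigma>n\,a(E,F)$. We
replace $\Sigma$ by the pencil spanned by two general members. Let
$\bb$ be its base ideal and $Z$ its base scheme, a complete
intersection of codimension 2 in $F$ and of degree $Mn^2$. Let $B$
be the centre of $E$. We use the notation of \S 1 with
$$
c=\frac{a(E,F)}{\ord_E\bb},\qquad 0<c<\frac1n.
$$

{\bf Proposition 2.1.} (i) {\it For any point $o\in F$ and any
effective cycle $Y$ of codimension $e$ on $F$,}
$$
\mult_oY\leqslant\frac{k(o)+e}{M}\deg Y.
$$
(ii) {\it If $C\subset F$ is an irreducible curve disjoint from
$\Sing F$ and $D\in|nH|$, then $\mult_CD\leqslant n$.}

{\bf Proof} is given in Subsection 2.2.

For a pencil without fixed curves on a surface, its {\it square at
a point} is the local intersection number of two distinct members.
For the restriction of $\Sigma$ to a surface section $S\ni o$ we
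denote the square at $o$ by $\Sigma_S^2$. It is the length of
$Z\cap S$ at $o$, and for general $S\ni o$ it equals $\mult_oZ$,
because $Z$ is Cohen--Macaulay.

{\bf Proposition 2.2.} {\it Let $S\ni o$ be a surface section of $F$
such that $o$ is an isolated point of $Z\cap S$.}

(i) {\it Let $S$ be non-singular at $o$. If $1\notin J_0(S)$, then
$c^2\Sigma_S^2\geqslant4$. If $\mm\not\subset J_0(S)$, then
$c^2\Sigma_S^2\geqslant8$.}

(ii) {\it Let $S$ be of type $A_1$ or $A_2$ at $o$. If
$\mm\not\subset J_0(S)$, then $c^2\Sigma_S^2\geqslant16/3$.}

(iii) {\it Let $o$ be a singular point of $F$ of rank
$\geqslant5$. If $\mm\not\subset J_0(S)$ for general $S\ni o$, then
$c^2\mult_oZ\geqslant8$.}

{\bf Proof} is given in Subsection 2.3.

{\bf Proposition 2.3.} {\it The centre $B$ has codimension at least
4 in $F$.}

{\bf Proof.} Otherwise a general point $o\in B$ is non-singular on
$F$. Proposition 1.2 with $d=1$ gives $\mult_BD\geqslant1/c>n$ for
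$D\in\Sigma$. By Proposition 2.1(ii) every curve in $B$ meets
$\Sing F$, so $B\cap\Sing F$ has a component of codimension 1 in
$B$. By (F1), $B$ then has codimension 3 and this component has
codimension 4 in $F$. Let $p$ be one of its points.

Near a point of rank $r$, the equations $\partial f/\partial z_i=0$
define a set of codimension at least $r$ in $\PP^M$. So $p$ has rank
at most 5, and Proposition 2.1(i) gives $\mult_pZ\leqslant4n^2$. But
Propositions 1.2 (with $d=2$) and 2.2(i) give
$\mult_oZ\geqslant4/c^2>4n^2$. This contradicts the upper
semicontinuity of multiplicity along $B$. Q.E.D.

Now fix a general point $o\in B$ and identify the affine chart with
the vector space $\CC^M$ with origin $o$. The next statement is the
main step of the proof.

{\bf Proposition 2.4.} {\it There is a linear subspace
$T\subset\CC^M$ such that}

(i) $\dim(T\cap\{q_\mu=0\})\geqslant M-3$;

(ii) {\it if $\Pi\subset\CC^M$ is a three-dimensional subspace with
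$\Pi\cap T\neq0$, and $S=F\cap\Pi$ is a surface, normal at $o$, with
$\bb|_S\neq0$, then $\mm\not\subset J_0(S)$.}

{\bf Proof.} Put $J=J_{M-3}(F)$. Let $P\subset\CC^M$ be a general
four-dimensional subspace and $V=F\cap P$. By Proposition 1.1 we
have $J|_V=J_1(V)$. By Propositions 2.3 and 1.2 there is a valuation
$v$ on $V$ with $A(v)\leqslant c\,v(\bb)$. The definition of
$J_1(V)$ now gives
\begin{equation}\label{key}
v(g|_V)>v(\mm)\quad\text{for all }g\in J.
\end{equation}
In particular, $J\subset\mm$. Let $T$ be the Zariski tangent space
at $o$ of the scheme defined by $J$.

Let $V^+\to V$ be the blow up of $o$. The centre of $v$ on $V^+$
contains a point $p$ over $o$, which is a point of
$\PP(P)\cap\{q_\mu=0\}$. If $g(o)=0$ and the linear part of $g$ does
not vanish at $p$, then $g$ generates $\mm\OO_{V^+}$ at $p$, and so
$v(g|_V)=v(\mm)$. By (\ref{key}) no such $g$ represents an element
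of $J$, that is, $p\in\PP(T)$. Thus $\PP(T)\cap\{q_\mu=0\}$ meets a
general $\PP^3$ in $\PP^{M-1}$, which proves (i).

In (ii), the scheme defined by $J|_S$ has tangent space
$\Pi\cap T\neq0$, so $\mm\not\subset J|_S$. By Proposition 1.1,
$J_0(S)\subset J|_S$. Q.E.D.

{\bf Exclusion of points of rank $\geqslant7$.} A quadratic form
vanishing on a subspace of codimension 3 has rank at most 6. So
Proposition 2.4(i) gives $\dim T\geqslant M-2$, and a general $\Pi$
meets $T$ non-trivially. By Propositions 2.4(ii) and 2.2(iii),
$\mult_oZ>8n^2$. This contradicts Proposition 2.1(i), where
$k+e=6+2$.

{\bf Exclusion of all other points.} Choose a subspace $L\subset T$
of dimension $M-3$. We claim that $L\not\subset F$. For $M=5$ this
is (F4). If $M\geqslant6$ and $L\subset F$, write
$f=x_1g_1+x_2g_2+x_3g_3$ with linear forms $x_i$. The six forms
$x_i,g_i$ have a common zero in $\PP^M$. It is a singular point of
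rank at most 6 lying on the closure of $L$. At that point
$q_2,\dots,q_M$ vanish on a subspace of dimension $M-3>1$, contrary
to (F3). The claim follows.

So $L$ contains no component of $Z$, and neither does a general
hyperplane $R\supset L$. Take a general three-dimensional subspace
$\Pi\subset R$ and put $S=F\cap\Pi$. Proposition 2.1(i) gives
\begin{equation}\label{upper}
\Sigma_S^2=\mult_o(Z\cap R)\leqslant(k+3)n^2.
\end{equation}
A three-dimensional subspace meets $L$ non-trivially exactly when it
lies in a hyperplane containing $L$. Hence $\Pi$ is spanned by a
general vector $l\in L$ and two general vectors of $\CC^M$.

If $F$ is non-singular at $o$, then so is $S$. Propositions 2.4(ii)
and 2.2(i) give $\Sigma_S^2>8n^2$, contradicting (\ref{upper}) with
$k=5$.

Let $o$ have rank between 3 and 6. If $L\not\subset\ker q_2$, then
$l\notin\ker q_2$, the form $q_2|_\Pi$ is non-degenerate and $S$ is
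of type $A_1$. Otherwise the rank is 3 and $L=\ker q_2$. Then
$q_2|_\Pi$ has kernel $\CC l$, and $q_3(l)\neq0$ by (F2), so $S$ is
of type $A_2$. In both cases Propositions 2.4(ii) and 2.2(ii) give
$\Sigma_S^2>\frac{16}{3}n^2>5n^2$, contradicting (\ref{upper}) with
$k=2$.

Theorem 0.2 is thus reduced to Propositions 2.1 and
2.2.\vspace{0.3cm}

{\bf 2.2. Hypertangent divisors and cones.} We prove Proposition
2.1.

(i) If $k+e\geqslant M$, use $\mult_oY\leqslant\deg Y$. For $k+e<M$
we argue by descending induction on $e$, and may assume that $Y$ is
irreducible and contains $o$. On $F$ we have
$$
f_i:=q_1+\dots+q_i=-q_{i+1}-\dots-q_M.
$$
So the tangent cone at $o$ of $F\cap\{f_k=\dots=f_{k+e}=0\}$ lies in
the set $\{q_\mu=q_{k+1}=\dots=q_{k+e+1}=0\}$, which by regularity
has dimension $M-e-2<\dim Y$. Hence $f_i|_Y\not\equiv0$ for some $i$
with $k\leqslant i\leqslant k+e$. The cycle cut on $Y$ by $f_i$ has
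degree $i\deg Y$ and multiplicity at least $(i+1)\mult_oY$ at $o$.
By induction,
$$
\frac{\mult_oY}{\deg Y}\leqslant\frac{i}{i+1}\cdot\frac{k+e+1}{M}
\leqslant\frac{k+e}{M}.
$$

(ii) Let $\widetilde C$ be the normalization of $C$ and
$x\in\CC^{M+1}$ a general vector. The formula $\varphi(p,t)=p+tx$
maps the total space of $\OO_{\widetilde C}(1)$ to $\PP^M$. In that
total space the equation
$$
t^{-1}f(p+tx)=\partial_xf(p)+\dots+t^{M-1}f(x)=0
$$
defines a curve $\Gamma$, finite of degree $M-1$ over
$\widetilde C$, with $\varphi(\Gamma)\subset F$.

Fix $p_0\in\widetilde C$ before choosing $x$. Then
$\partial_xf(p_0)\neq0$, and the line joining $p_0$ to $x$ meets $D$
at most in $p_0$, since $\dim D=M-2$. So the fibre of $\Gamma$ over
$p_0$ misses $\varphi^{-1}(D)$, and no component of $\Gamma$ is
mapped into $D$. Thus $\varphi^*D$ is an effective divisor on
$\Gamma$, of degree $n(M-1)\deg C$.

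As $C\cap\Sing F=\emptyset$, the forms $\partial_xf$ cut out a free
system on $\widetilde C$. By Bertini's theorem $\Gamma$ meets the
zero section in $(M-1)\deg C$ distinct points. Each of them
contributes at least $\mult_CD$ to the degree of $\varphi^*D$. Hence
$\mult_CD\leqslant n$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Inequalities on surfaces.} We need the following case of
Corti's inequality \cite[Theorem 3.1]{Co}.

{\bf Proposition 2.5.} {\it Let $x,y$ be local parameters at a
non-singular point $p$ of a surface, ${\cal L}$ a pencil without
fixed curves, and $\alpha,\beta>0$ with
$\min(\alpha,\beta)\leqslant1$. If a valuation $v$ with centre $p$
satisfies
$$
c\,v({\cal L})\geqslant A(v)+(\alpha-1)v(x)+(\beta-1)v(y),
$$
then the square of ${\cal L}$ at $p$ satisfies
$c^2{\cal L}^2_p\geqslant4\alpha\beta$.}

{\bf Proof.} Let $\beta\leqslant\alpha$. We use induction on the
number of point blow ups needed to extract $v$. Blow up $p$, let $C$
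be the exceptional curve, and put $m=c\mult_p{\cal L}$ and
$\alpha'=\alpha+\beta-m$. With primes marking strict transforms and
the new log discrepancy, the assumption becomes
$$
c\,v({\cal L}')\geqslant
A'(v)+(\alpha'-1)v(C)+(\alpha-1)v(x')+(\beta-1)v(y').
$$
If $\alpha'\leqslant0$, which is forced when $v=\ord_C$, then
$c^2{\cal L}^2_p\geqslant m^2\geqslant(\alpha+\beta)^2\geqslant
4\alpha\beta$.

Otherwise the centre of $v$ is a point $p'\in C$, at which at most
one of $x',y'$ vanishes. Call that one $u$; if neither vanishes, let
$u$ define any curve transversal to $C$ at $p'$. Since
$\beta\leqslant\min(\alpha,1)$, the last two terms add up to at
least $(\beta-1)v(u)$. The induction hypothesis for
$(\alpha',\beta)$ gives
$$
c^2{\cal L}^2_p\geqslant m^2+c^2({\cal L}')^2_{p'}\geqslant
m^2+4\alpha'\beta=(m-2\beta)^2+4\alpha\beta.\quad\text{Q.E.D.}
$$

{\bf Proof of Proposition 2.2.} If $1\notin J_0(S)$, then
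$c\,v(\bb)\geqslant A(v)$ for some $v$. If $\mm\not\subset J_0(S)$,
then for some $v$
\begin{equation}\label{val}
c\,v(\bb)\geqslant A(v)+v(\mm).
\end{equation}
In either case the centre of $v$ is $o$, since there are no fixed
curves through $o$.

(i) Choose local parameters with $v(x)=v(\mm)$ and apply Proposition
2.5 with $(\alpha,\beta)=(1,1)$ and $(2,1)$, respectively.

(ii) The blow up $S^+\to S$ of $o$ is a crepant resolution, and
$\mm\OO_{S^+}=\OO_{S^+}(-\sum C_i)$, where the $C_i$ are one
$(-2)$-curve or two $(-2)$-curves crossing transversally at one
point. Let $\Sigma^+$ be the strict transform of the pencil and
$\nu_i=c\ord_{C_i}\bb$. Then
\begin{equation}\label{sum}
c^2\Sigma_S^2=\delta+\sum_{p\in\bigcup C_i}c^2(\Sigma^+)^2_p,
\qquad\delta=-\Bigl(\sum\nu_iC_i\Bigr)^2,
\end{equation}
and (\ref{val}) takes the form
\begin{equation}\label{up}
c\,v(\Sigma^+)\geqslant A(v)+\sum(1-\nu_i)v(C_i).
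\end{equation}
Here $\delta$ is $2\nu_1^2$ or $2(\nu_1^2-\nu_1\nu_2+\nu_2^2)$, so
$\delta\geqslant\frac32\nu_i^2$ for each $i$. If some
$\nu_i\geqslant2$, then $\delta\geqslant6$ and we are done.
Otherwise (\ref{up}) shows that the centre of $v$ on $S^+$ is a
point $p$, say on $C_1$.

If $p$ lies on $C_1$ only, or if $\nu_2\leqslant1$, we can drop any
term with $C_2$ from (\ref{up}). Proposition 2.5 for $(2-\nu_1,1)$
gives
$$
c^2\Sigma_S^2\geqslant\tfrac32\nu_1^2+4(2-\nu_1)
=\tfrac32\bigl(\nu_1-\tfrac43\bigr)^2+\tfrac{16}{3}.
$$
If $p=C_1\cap C_2$ and $\nu_2>1$, we apply it for
$(2-\nu_1,2-\nu_2)$:
$$
c^2\Sigma_S^2\geqslant\delta+4(2-\nu_1)(2-\nu_2)
=\tfrac32\bigl(\nu_1+\nu_2-\tfrac83\bigr)^2
+\tfrac12(\nu_1-\nu_2)^2+\tfrac{16}{3}.
$$

(iii) Let $F^+\to F$ be the blow up of $o$, with exceptional quadric
$Q\subset\PP^{M-1}$, and put $\nu=c\ord_Q\bb$. A general $S$ is of
type $A_1$, the curve $C_1$ is a general plane section of $Q$, and
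$\nu_1=\nu$. If $\nu\geqslant2$, then $\delta\geqslant8$, so let
$\nu<2$.

Let $\Sigma_F^+$ be the strict transform of $\Sigma$ on $F^+$, and
let $W$ be the non-klt locus of $(F^+,c\Sigma_F^++(\nu-1)Q)$, that
is, the union of the centres of divisors with log discrepancy
$\leqslant0$. The surface $S^+$ is cut out on $F^+$ by general
members of a free linear system. By Bertini's theorem on a log
resolution, which does not require an effective boundary,
$W\cap S^+$ is the non-klt locus of the restricted pair. So
$W\cap C_1$ is exactly the set of centres on $C_1$ of valuations
satisfying (\ref{up}); as $\nu<2$, these centres are points.

By assumption this set is non-empty. Thus $W\cap Q$ meets a general
plane, and has a component of codimension at most 2 in $\PP^{M-1}$.
That component is not linear, because $Q$ has rank $\geqslant5$. So
$W\cap C_1$ contains at least two points. Applying Proposition 2.5
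for $(2-\nu,1)$ at both of them, we get from (\ref{sum})
$$
c^2\mult_oZ=c^2\Sigma_S^2\geqslant2\nu^2+8(2-\nu)=2(\nu-2)^2+8.
$$
This proves Proposition 2.2, and with it Theorem 0.2. Q.E.D.

\section{Codimension of the complement}

Put $\gamma=\binom{M-1}{2}+1$. To obtain Theorem 0.3 we check that
each of (F1)--(F4) fails in codimension at least
$\gamma$.\vspace{0.3cm}

{\bf 3.1. Vanishing on a subvariety.} For forms of degree
$j\geqslant2$, vanishing on a fixed irreducible projective variety
$Y$ imposes at least

(a) $\binom{j+d}{d}$ conditions, if $\dim Y=d$;

(b) $2j+1$ conditions, if $Y$ is a curve other than a line;

(c) $4j-2$ conditions, if $Y$ is a curve of degree $\geqslant4$.

\noindent To see this, consider only the forms pulled back by a
general linear projection. In (a) project $Y$ onto $\PP^d$. In (b)
and (c) project it onto a plane curve of the same degree, which
gives at least $\binom{j+2}{2}-\binom j2$ and
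$\binom{j+2}{2}-\binom{j-2}{2}$ conditions,
respectively.\vspace{0.3cm}

{\bf 3.2. Singular points and planes.} A singularity at a given
point imposes $M+1$ conditions, and the point has $M$ parameters. So
the existence of a singular point of rank at most $r\leqslant M$ has
codimension at least
\begin{equation}\label{rank}
\binom{M-r+1}{2}+1.
\end{equation}
For $r=2$ this is $\gamma$. For $r=3$ it is $\gamma-(M-2)$, and the
failure of (F2) adds $\binom{M-1}{3}\geqslant M-2$ conditions. For
$M=5$ we have $\gamma=7$, while containing a plane has codimension
at least $21-9=12$.

Suppose next that $\Sing F$ contains an irreducible variety $Y$ of
dimension $M-4$, which imposes at least $s$ conditions on quadrics.
Consider $s$-tuples of points $p_i\in\PP^M$ for which there are
quadratic forms $Q_i$ with $Q_i(p_j)\neq0$ exactly when $i=j$. The
products of $Q_i^2$ with forms of degree $M-4\geqslant1$ show that
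singularities at all the $p_i$ impose $s(M+1)$ independent
conditions. The tuples have $sM$ parameters, and $F$ is singular at
an $s(M-4)$-dimensional family of them. So such $f$ lie in a set of
codimension at least
$$
s(M+1)-sM+s(M-4)=s(M-3).
$$
By (a) we can take $s=\binom{M-2}{2}$, and then
$s(M-3)\geqslant\gamma$ for $M\geqslant6$. If $M=5$ and $Y$ is not a
line, (b) allows $s=5$, giving 10. Quintics singular along a line
have codimension at least $26-8=18$. This settles (F1), (F2) and
(F4).\vspace{0.3cm}

{\bf 3.3. The regularity conditions.} Fix $o$, a chart and the form
$q_\mu\neq0$. Suppose that (\ref{reg}) first fails to be regular at
$q_j$, where $k+1\leqslant j\leqslant M$. The preceding forms define
in $\PP^{M-1}$ a set of pure dimension $M-1-j+k$, and $q_j$ vanishes
on one of its components. By (a) this gives at least
$\binom{M+k-1}{j}$ conditions.

For $k=5,6$ this number is at least $\binom{M+4}{2}=\gamma+5M+4$.
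That is enough to let the point vary, and even the hyperplane at
infinity. So the estimate also holds if regularity is required in
every chart.

For $k=2$ regularity means that $F$ contains only finitely many
lines through $o$, and does not depend on the chart. Points of rank
at most 6 occur in codimension at least $\binom{M-5}{2}+1$ by
(\ref{rank}), where the binomial coefficient is 0 for $M=5,6$. So we
need
$$
\binom{M-1}{2}-\binom{M-5}{2}=4M-14
$$
conditions on $q_3,\dots,q_M$. For $j<M$ we have
$\binom{M+1}{j}\geqslant\binom{M+1}{2}\geqslant4M-14$.

For $j=M$ the form $q_M$ vanishes on a component $C$ of the curve
$\{q_2=\dots=q_{M-1}=0\}$. If $\deg C\geqslant4$, then (c) gives
$4M-2$ conditions. If $\deg C\leqslant3$, we let $C$ vary and use
the vanishing of all of $q_3,\dots,q_M$ on it. Lines in $\PP^{M-1}$
have $2M-4$ parameters. Conics, plane cubics and twisted cubics have
$3M-4$, $3M$ and $4M-4$ parameters. By (a) and (b), the codimension
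is at least
$$
\sum_{i=3}^M(i+1)-(2M-4)=\binom M2-1
$$
for lines, and at least
$$
\sum_{i=3}^M(2i+1)-(4M-4)=M^2-2M-4
$$
for the other curves. Both numbers exceed $4M-14$. This settles (F3)
and proves Theorem 0.3. Q.E.D.\vspace{0.3cm}

{\bf 3.4. The omitted conditions.} We finish by explaining why
Theorem 0.3 is not stated for ${\cal F}_0$. Nothing above depends on
this subsection.

At a point with $q_2=z_1^2+z_2^2+z_3^2$, the condition (G) of
\cite{P24} fails exactly when the cubic $\{q_3=0\}$ in
$\PP(\ker q_2)$ has a singular point at which
$4q_4-\sum_{i=1}^3(\partial q_3/\partial z_i)^2$ vanishes. This is
one condition on $q_3$ and one on $q_4$. The form $q_M$ remains
free, so by Bertini's theorem a general such $F$ has no other
singular point. By (\ref{rank}) with $r=3$, the condition (G)
therefore fails in codimension exactly $\binom{M-2}{2}+3$. This is
$13<15$ for $M=7$, and is less than $\gamma$ for $M\geqslant8$. (In
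\cite[Subsection 3.2]{P24} the codimensions of two alternative ways
of violating (G) are added.)

For $M=6$ this number is 9, and the count of Subsection 3.2 shows
that a curve of singular points has codimension at least 10. So the
value 9 of \cite{P24} is valid for ${\cal F}_0$.

For $M=5$, a section by a given $\PP^3$ is singular along a given
line under 16 conditions, and such flags have 12 parameters. For the
quintic $x_1s^4+x_2t^4+s^2t(y_1^2+y_2^2)$, the flag
$\{x=y=0\}\subset\{x=0\}$ has no first-order deformation with this
property. Hence these quintics form a set of codimension $4<6$.

\end{document}
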